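\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cd}{(\mathbb{C}^\star)^d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Irreducibility for Long-Range Operators]{Irreducibility of the Bloch Variety for Long-Range Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic Schr\"odinger operators on $\Z^d$ whose hopping may have infinite range and decays like $(|n|!)^{-s}$. For every period lattice, of index $Q$, and every complex potential, the Bloch variety is irreducible provided that the quotient graph is connected and $s\ge C_d(\log Q)^2$. Connectedness cannot be dropped. In dimension one, and for layered and checkerboard lattices in all dimensions, we find the exact range of exponents: it is $s>2-2/Q$, and there is a self-adjoint counterexample at the endpoint. The sharp bound comes from a simultaneous version of Wiman's minimum modulus theorem.
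\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Main Theorems}
This paper concerns operators on $\ell^2(\Z^d)$ of the form
\[
H=A+V,\qquad [A\psi]_n=\sum_{m\in\Z^d}a_{n-m}\psi_m,\qquad [V\psi]_n=V_n\psi_n.
\]
The potential is periodic with respect to a subgroup $\Gamma\subset\Z^d$ of finite index $Q\ge2$. Both $a$ and $V$ may be complex.

Fillman, Liu and Matos \cite{FLM} proved that the Bloch variety of $H$ is irreducible modulo periodicity when $\Gamma$ is rectangular, $a$ is finitely supported, and the lowest degree component of the symbol
\[
p(z)=\sum_{n\in\Z^d}a_nz^{-n}
\]
has negative degree and pairwise distinct twists by the characters of $\Z^d/\Gamma$. We replace these hypotheses by the following two, where $s>0$ and $|n|=|n_1|+\dots+|n_d|$.
\begin{enumerate}
\item[$(C)$] The set $\Gamma\cup\{n:a_n\ne0\}$ generates $\Z^d$.
\item[$(D_s)$] There is a constant $C$ such that $|a_n|\le C^{1+|n|}(|n|!)^{-s}$ for all $n$.
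\end{enumerate}
Assumption $(C)$ says that the hopping graph is connected modulo $\Gamma$. For $q\ge2$ and $b\in\Z^d$ with $\gcd(b_1,\dots,b_d,q)=1$, put
\[
\Gamma(b,q)=\{n\in\Z^d:\langle b,n\rangle\in q\Z\}.
\]
These are the lattices whose quotient is cyclic of order $q$.

\begin{theorem}\label{t:irr}
Assume $(C)$ and $(D_s)$, together with one of the following conditions:
\begin{enumerate}
\item[(i)] $s\ge C_d(\log Q)^2$, where $C_d$ is a constant depending only on $d$;
\item[(ii)] $\Gamma=\Gamma(b,Q)$ and $s>(2-2/Q)\|b\|_\infty$.
\end{enumerate}
Then the Bloch variety of $A+V$ is irreducible modulo periodicity for every $\Gamma$-periodic $V:\Z^d\to\C$.
\end{theorem}

The Bloch variety makes sense for every $s>0$, but a lower bound on $s$ is needed.

\begin{theorem}\label{t:sharp}
Suppose that $\Gamma\subset\Gamma(b,q)$ and that some entry of $b$ is $\pm1$. Let $V_n=-2\cos(2\pi\langle b,n\rangle/q)$. There is a real, even sequence $a$, whose support generates $\Z^d$ and which satisfies $(D_s)$ with $s=2-2/q$, such that the Bloch variety of $A+V$ is not irreducible modulo periodicity.
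\end{theorem}

Together, the two theorems settle the one-dimensional case.

\begin{coro}\label{c:1d}
Let $d=1$ and $\Gamma=q\Z$ with $q\geq2$. Assumptions $(C)$ and $(D_s)$ guarantee irreducibility modulo periodicity for all $q$-periodic potentials if and only if $s>2-2/q$. They do so for all periods if and only if $s\ge2$.
\end{coro}

For rapidly decaying hopping we obtain a criterion that is valid for every lattice.

\begin{coro}\label{c:iff}
Suppose that $a$ satisfies $(D_s)$ for every $s$, as it does when it is finitely supported or has Gaussian decay. Then the Bloch variety of $A+V$ is irreducible modulo periodicity for all $\Gamma$-periodic $V$ if and only if $(C)$ holds.
\end{coro}

\begin{remark}
Three comments may help to place these statements.
\begin{enumerate}
\item The hypotheses of \cite[Theorem~1.1]{FLM} imply $(C)$, so that theorem is contained in Corollary~\ref{c:iff}. The inclusion is strict even for finite range. For example, let $p(z)=\sum_j(z_j^2+z_j+z_j^{-1}+z_j^{-2})$ and $\Gamma=2\Z^d$. Then $(C)$ holds, although twisting fixes every monomial of $p$ on the boundary of its Newton polytope.
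\item Condition (ii) is optimal whenever $\|b\|_\infty=1$. In every dimension this includes the layered lattices $q\Z\oplus\Z^{d-1}$ and the checkerboard lattice $\Gamma((1,\dots,1),2)$.
\item We do not determine the critical exponent of a general lattice when $d\ge2$. Every proper sublattice satisfies the hypothesis of Theorem~\ref{t:sharp} for some $b$ and some prime $q$, so the exponent lies between $1$ and $C_d(\log Q)^2$. We do not know whether $s=2$ always suffices.
\end{enumerate}
\end{remark}

\subsection{Definitions and Context}
Write $\C^\star=\C\setminus\{0\}$ and let $\Gamma^*=\{k\in\R^d:\langle k,\Gamma\rangle\subset\Z\}$.

\begin{definition}
For $z\in\Cd$, let $\mathscr H(z)$ be the $Q$-dimensional space of functions $\psi:\Z^d\to\C$ with $\psi_{n+\gamma}=z^\gamma\psi_n$ for all $n\in\Z^d$ and $\gamma\in\Gamma$. Under $(D_s)$, the operator $H$ acts on $\mathscr H(z)$. The \emph{Bloch variety} is
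\[
B(H)=\{(k,\lambda)\in\C^{d+1}:\lambda\text{ is an eigenvalue of $H$ on }\mathscr H(e^{2\pi ik})\}.
\]
It is \emph{irreducible modulo periodicity} if the translations of $k$ by $\Gamma^*$ permute its irreducible components transitively.
\end{definition}

For rectangular $\Gamma$, this agrees with \cite{FLM} after rescaling $k$. For the discrete Laplacian, irreducibility is due to B\"attig \cite{Ba1,Ba2} and Gieseker, Kn\"orrer and Trubowitz \cite{GKT} in dimensions two and three, and to Liu \cite{Liu1} in general. The approach of \cite{FLM} was extended to Fermi varieties in \cite{FLM2}. Faust and Lopez Garcia \cite{FLG} allowed other faces of the Newton polytope, which removed the coprimality condition for the extended Harper lattice, and they treated graphs with several vertex orbits. On general periodic graphs, Faust and Liu \cite{FL} proved irreducibility for generic weights and potentials under a connectedness assumption, and Li \cite{Li} determined when it holds for fixed weights and generic potentials. All these works assume finite range. In the continuum, irreducibility for $-\Delta+V$ (see \cite[Conjecture~5.17]{Ku}) was proved by Kn\"orrer and Trubowitz \cite{KT} for $d=2$ and recently by Liu \cite{Liu2} for continuous potentials in all dimensions.

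As in \cite{Liu2}, we enclose the eigenvalues in discs around the free bands and follow them through a region where the discs are separated. Our main task is to find such a region. When the range is infinite, the symbol has no leading term, and the difference of two free bands can stay bounded along a whole curve going to infinity. Wiman's theorem \cite{Wi} provides circles on which a single entire function of order less than $1/2$ is large. Barry's density theorem \cite{Bar} treats $N$ functions at once if their orders are less than $1/(2N)$. We prove a sharp version in which the number of functions plays no role. Its proof uses subharmonic limits, in the spirit of Eremenko and Sodin \cite{ES}, and a version of Carleman's differential inequality \cite{Ca}.

The counterexample solves a two-sided form of Baxter's $TQ$ relation. The one-sided relation governs the Stokes multipliers of anharmonic oscillators \cite{Si,DT}. We adapt the quantization scheme of Voros \cite{Vo} and the monotone barriers that Avila \cite{Av} used to analyze it.

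Section~\ref{s:main} states the function-theoretic result behind Theorem~\ref{t:irr}. We prepare its proof in Section~\ref{s:lemmas} and complete it in Section~\ref{s:proof}. Section~\ref{s:floquet} supplies the Floquet theory. Section~\ref{s:ex} proves Theorem~\ref{t:irr} and constructs the examples.

\section{Main Result}\label{s:main}

Products in $\Cd$ are taken coordinatewise. Put $c_n=a_{-n}$, so that $p(z)=\sum c_nz^n$. Since $t^k/k!\le e^t$ for $t\geq0$, Assumption $(D_s)$ gives
\begin{equation}\label{e:growth}
\log\sum_n|c_n|e^{\langle n,x\rangle}\le C'e^{\|x\|_\infty/s},\qquad x\in\R^d.
\end{equation}
The character group of $\Z^d/\Gamma$ is
\[
G=\{g\in\Cd:g^\gamma=1\text{ for all }\gamma\in\Gamma\}.
\]
It has order $Q$. For $g\in G$, set
\[
F_g(z)=p(gz)-p(z)=\sum_n(g^n-1)c_nz^n.
\]

\begin{definition}
Let $f(z,\lambda)$ be a monic polynomial in $\lambda$ whose coefficients are continuous, $G$-invariant functions on $\Cd$. We call $f$ \emph{subordinate} to $p$ if there is a constant $M$ such that, for all $z$, every root of $f(z,\cdot)$ lies within distance $M$ of $\{p(gz):g\in G\}$.
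\end{definition}

\begin{theorem}\label{t:main}
Under the hypotheses of Theorem~\ref{t:irr}, the degree of every polynomial subordinate to $p$ is divisible by $Q$.
\end{theorem}

Case (ii) rests on the following minimum modulus theorem. For $q=m=1$ it is Wiman's theorem.

\begin{theorem}\label{t:wiman}
Let $h_1,\dots,h_m$ be nonconstant entire functions of order less than $q/(2m)$. Suppose that $h_j(e^{2\pi i/q}z)=\chi_jh_j(z)$, where $\chi_1,\dots,\chi_m$ are distinct $q$th roots of unity. Then, for every nonempty finite set $\mathcal Y\subset\C^m\setminus\{0\}$,
\[
\limsup_{r\to\infty}\ \min_{y\in\mathcal Y}\ \min_{|z|=r}\Big|\sum_{j=1}^my_jh_j(z)\Big|=\infty.
\]
\end{theorem}

Case (i) rests on a statement in several variables. For $\xi\in\R^d\setminus\{0\}$, put
\[
K_\xi=\{g\in G:g^n=1\text{ whenever }c_n\ne0\text{ and }\langle n,\xi\rangle>0\}.
\]

\begin{prop}\label{p:grid}
There is a constant $C_d$ with the following property. If $(D_s)$ holds with $s\ge C_d(\log Q)^2$, then for all $\xi\neq0$ and $M>0$ there is a nonempty, connected, $G$-invariant subset of $\Cd$ on which $|F_g|>2M$ for every $g\in G\setminus K_\xi$.
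\end{prop}

\section{Technical Lemmas}\label{s:lemmas}

\begin{lemma}\label{l:count}
Let $f$ be subordinate to $p$ with constant $M$, and let $K$ be a subgroup of $G$. Suppose that $|F_g|>2M$ on a nonempty, connected, $G$-invariant set $U$ for all $g\in G\setminus K$. Then $[G:K]$ divides $\deg f$.
\end{lemma}

\begin{proof}
For a coset $S\in G/K$, let $\Omega_S(z)$ be the union of the closed discs of radius $M$ centered at $p(gz)$, $g\in S$. Since $p(gz)-p(g'z)=F_{g/g'}(g'z)$, these compact sets are pairwise disjoint for $z\in U$. They cover the roots of $f(z,\cdot)$, and both the discs and the roots move continuously. Hence the number $k_S$ of roots in $\Omega_S(z)$, counted with multiplicity, is constant on $U$. Now $\Omega_S(gz)=\Omega_{gS}(z)$ and $f(gz,\cdot)=f(z,\cdot)$, so all the numbers $k_S$ are equal.
\end{proof}

We shall use two standard estimates. By Caccioppoli's inequality, a uniformly bounded family of nonnegative subharmonic functions is bounded in $W^{1,2}_{\rm loc}$. On the circle $\R/2\pi\Z$, one has
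\begin{equation}\label{e:sob}
\max|v|^2\le3\|v\|_{L^2}\|v\|_{W^{1,2}}.
\end{equation}
In the rest of this section, $\zeta=t+i\theta$ is a complex variable and $T>0$ is fixed.

\begin{lemma}\label{l:lines}
Let $U_n\ge0$ be uniformly bounded, continuous, $2\pi i$-periodic subharmonic functions on $\{\re\zeta<T+3\}$. Along a subsequence, there is a subharmonic function $U$ such that
\begin{enumerate}
\item[(a)] $\limsup_n\max_SU_n\le\max_SU$ for every compact subset $S$;
\item[(b)] for almost every $t\in[0,T]$, $U_n\to U$ uniformly on the line $\re\zeta=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and Hartogs' lemma \cite[Theorem~4.1.9]{Ho1}, a subsequence converges in $L^1_{\rm loc}$, hence in $L^2_{\rm loc}$, to a subharmonic $U$ satisfying (a). The radial mollifications $U^\varepsilon$ converge to $U$ at every point. Caccioppoli's inequality, \eqref{e:sob} and Cauchy--Schwarz give
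\[
\int_0^T\sup_\theta|U_n-U^\varepsilon|^2\,dt\le C\|U_n-U^\varepsilon\|_{L^2([0,T]\times[0,2\pi])}.
\]
By Fatou's lemma, the same bound holds with $U$ in place of $U^\varepsilon$. A further subsequence therefore satisfies (b).
\end{proof}

We next introduce a way to record the sizes of all linear combinations of $m$ functions at once. Fix distinct $q$th roots of unity $\chi_1,\dots,\chi_m$, and let $\chi=\operatorname{diag}(\chi_1,\dots,\chi_m)$. Let $\kappa\supset\C$ be a field. Consider functions $u_y\ge0$ on $\{\re\zeta<T+2\}$, indexed by $y\in\kappa^m$, with the following properties.
\begin{enumerate}
\item[$(S_1)$] $u_0=0$, $u_{cy}=u_y$ for $c\in\kappa\setminus\{0\}$, and $u_{y+y'}\le\max(u_y,u_{y'})$.
\item[$(S_2)$] $u_y(\zeta+2\pi i/q)=u_{\chi y}(\zeta)$.
\item[$(S_3)$] The functions $u_y$ are uniformly bounded and uniformly Lipschitz.
\end{enumerate}
For $\sigma\geq0$, the sets $\{y:u_y(\zeta)\le\sigma\}$ form a chain of subspaces. In particular, $y\mapsto u_y(\zeta)$ takes finitely many values. Given subspaces $W\subset W'$, let $\mathcal F(\zeta,\sigma)$ be the image of $\{y\in W':u_y(\zeta)\le\sigma\}$ in $W'/W$. The \emph{levels} of $W'/W$ are the Lipschitz functions
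\[
v_l(\zeta)=\min\{\sigma\ge0:\dim\mathcal F(\zeta,\sigma)\ge l\},\qquad1\le l\le\dim W'/W.
\]
The levels of $W$ are those of $W/\{0\}$. Counting dimensions shows that, as multisets at each point,
\begin{equation}\label{e:add}
\{\text{levels of }W'\}=\{\text{levels of }W\}\sqcup\{\text{levels of }W'/W\}.
\end{equation}

\begin{definition}
The family $(u_y)$ is a \emph{subharmonic system} if it satisfies $(S_1)$--$(S_3)$ and
\begin{enumerate}
\item[$(S_4)$] for every subspace $W$ and $k\le\dim W$, the sum of the $k$ largest levels of $W$ is subharmonic.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:system}
Let $N_n\to\infty$. For $1\le j\le m$, let $f_{j,n}$ be entire functions with $f_{j,n}(\zeta+2\pi i/q)=\chi_jf_{j,n}(\zeta)$ and with $\log|f_{j,n}|\le CN_n$ for $\re\zeta\le T+3$. Fix $0<\delta<1/3$ and a free ultrafilter $\mathcal U$ on $\mathbb N$. Then there is a subharmonic system such that, for $y\in\C^m$,
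\begin{equation}\label{e:u}
u_y(\zeta)=\lim_{\mathcal U}\frac1{N_n}\log^+\max_{|\eta|\le\delta}|f_{y,n}(\zeta+\eta)|,\qquad f_{y,n}=\sum_jy_jf_{j,n}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The field.} We use the usual construction of a coefficient field. The ultrapower $\mathbb K=\C^{\mathbb N}/\mathcal U$ is algebraically closed. For $c\in\mathbb K$ represented by $(c^{(n)})$, let $\val c=\lim_{\mathcal U}N_n^{-1}\log|c^{(n)}|\in[-\infty,\infty]$. By Zorn's lemma, choose a subfield $\kappa\supset\C$ that is maximal subject to $\val=0$ on $\kappa\setminus\{0\}$.

If $c\ne0$ is algebraic over $\kappa$, the usual bound for roots of monic polynomials gives $\val c\le0$ and $\val c^{-1}\le0$. By maximality, $\kappa$ is algebraically closed. Moreover,
\begin{equation}\label{e:res}
\val c\le0\quad\Longrightarrow\quad\val(c-c')<0\text{ for some }c'\in\kappa.
\end{equation}
Otherwise $c\notin\kappa$ and $\val(c-c')=0$ for all $c'\in\kappa$. Factoring polynomials then shows that $\kappa(c)$ contradicts maximality.

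For $y\in\kappa^m$, define $u_y$ by \eqref{e:u}, using representing sequences for the coordinates of $y$. Properties $(S_1)$ and $(S_2)$ are immediate.

\emph{Determinants.} For $y^1,\dots,y^k\in\kappa^m$ with $k\le m$, put
\[
\Delta_{k,n}(\zeta,r)=\max_{|\eta_1|,\dots,|\eta_k|\le r}\big|\det[f_{y^j,n}(\zeta+\eta_l)]_{j,l=1}^k\big|,\qquad
\Theta(\zeta)=\lim_{\mathcal U}\frac{\log^+\Delta_{k,n}(\zeta,\delta)}{N_n}.
\]
The function $N_n^{-1}\log^+\Delta_{k,n}(\zeta,r)$ is subharmonic in $\zeta$ and convex in $\log r$. For $\mathcal U$-almost all $n$, it is bounded for $r\le1$ and $\re\zeta<T+2$ by a constant $C_1$ independent of the vectors. Since $\Delta_{k,n}(\zeta',\delta)\le\Delta_{k,n}(\zeta,\delta+|\zeta-\zeta'|)$, convexity shows that at $r=\delta$ it is Lipschitz in $\zeta$ with constant $C_1/\delta$. Thus the limit is locally uniform and $\Theta$ is subharmonic. The case $k=1$ gives $(S_3)$.

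Call a basis of a subspace $W$ \emph{adapted} at $\zeta$ if each $\{y\in W:u_y(\zeta)\le\sigma\}$ is spanned by basis vectors. The values of $u_y(\zeta)$ on such a basis are the levels of $W$. For linearly independent $y^1,\dots,y^k$ with span $W$, we claim:
\begin{enumerate}
\item[(a)] $\Theta$ is everywhere at most the sum of the levels of $W$;
\item[(b)] if $u_y(\zeta_0)=\sigma>0$ for all $y\in W\setminus\{0\}$, then $\Theta(\zeta_0)\ge k\sigma$.
\end{enumerate}
A change of basis over $\kappa$ does not alter $\Theta$. So (a) follows by expanding the determinant in a basis adapted at the point in question.

For (b), let $\|\cdot\|$ be the maximum norm on $|\zeta-\zeta_0|\le\delta$, and let $\mu_n$ be the minimum of $\|\sum_jc_jf_{y^j,n}\|$ over $c\in\C^k$ with $\|c\|_\infty=1$. The minimizers define a vector in $\mathbb K^k$. By \eqref{e:res}, it has the form $c'+c''$ with $c'\in\kappa^k\setminus\{0\}$ and $\val c_j''<0$ for all $j$. Along $\mathcal U$, the combination with coefficients $c'$ has norm $e^{(\sigma+o(1))N_n}$, and the one with coefficients $c''$ is exponentially smaller. Hence $\lim_{\mathcal U}N_n^{-1}\log\mu_n=\sigma$. Now choose $\eta_1,\dots,\eta_{l-1}$ to maximize the determinant of the first $l-1$ functions, and expand the next determinant in its last column. This gives $\Delta_{l,n}\ge\mu_n\Delta_{l-1,n}$ at $(\zeta_0,\delta)$, where $\Delta_{0,n}=1$. So $\Delta_{k,n}\ge\mu_n^k$, which proves (b).

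\emph{Proof of $(S_4)$.} Let $S$ be the sum of the $k$ largest levels of an arbitrary subspace $W$, and fix $\zeta_0$. From a basis adapted at $\zeta_0$, take the $k$ vectors of largest value. Discard those of value zero, and group the rest by their value $\sigma$. Let $W_\sigma$ be the span of a group and $\Theta_\sigma$ its determinant function. By (b), $\sum_\sigma\Theta_\sigma(\zeta_0)\ge S(\zeta_0)$.

Near $\zeta_0$, the levels of $W_\sigma$ are close to $\sigma$, so different groups have no level in common. By \eqref{e:add}, all these levels together form a submultiset of the levels of $W$ with at most $k$ elements. Thus (a) gives $\sum_\sigma\Theta_\sigma\le S$ near $\zeta_0$. The continuous function $S$ therefore satisfies the submean inequality on small circles about every point.
\end{proof}

The next lemma is the central estimate. It shows that vanishing of any member of the system forces growth of the basis functions, at a total rate independent of which member vanishes.

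\begin{lemma}\label{l:entropy}
Let $(u_y)$ be a subharmonic system. Suppose that, for the standard basis vectors $e_j$,
\[
0<\alpha_j\le\max_{\re\zeta=-1}u_{e_j},\qquad u_{e_j}\le\beta_j.
\]
Let $E\subset[0,T]$ be measurable. Assume that for each $t\in E$ there are $y\ne0$ and $\theta$ with $u_y(t+i\theta)=0$. Then, for $0<\gamma<1$,
\[
(1-\gamma)\frac q2|E|\le\sum_{j=1}^m\log\frac{\beta_j}{\alpha_j}+C(q,\gamma).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: energies.} For $J\subset\{1,\dots,m\}$, let $\kappa^J$ be the corresponding coordinate subspace. Its levels $v_l$ are $2\pi/q$-periodic in $\theta$ by $(S_2)$. Put
\[
I_J(t)=\frac12\sum_l\int_0^{2\pi/q}v_l^2\,d\theta,\qquad
\mathcal E_J(t)=\sum_l\int_0^{2\pi/q}|\nabla v_l|^2\,d\theta.
\]
With $v_0=0$, property $(S_4)$ gives the inequality of measures
\[
\sum_lv_l\Delta v_l=\sum_l(v_l-v_{l-1})\,\Delta\sum_{l'\ge l}v_{l'}\ge0.
\]
Since $\Delta(v^2/2)=|\nabla v|^2+v\Delta v$, we get $I_J''\ge\mathcal E_J$ in distributions. So $I_J$ is convex. Being bounded as $t\to-\infty$, it is also nondecreasing.

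Using the right derivative, define $D_J=I_J'+\gamma I_J$. This function is nondecreasing, and $D_J'\ge\mathcal E_J$ almost everywhere. With positive constants depending only on $q$ and $\gamma$,
\begin{equation}\label{e:D}
c\sum_{j\in J}\alpha_j^2\le D_J(t)\le C\sum_{j\in J}\beta_j^2,\qquad0\le t\le T.
\end{equation}
For the upper bound, use $I_J'(t)\le I_J(t+1)$ and $v_l\le\max_{j\in J}\beta_j$. For the lower bound, apply the submean inequality to $u_{e_j}^2$ on a unit disc centered at a maximum point on $\re\zeta=-1$. It gives $\pi\alpha_j^2\le4qI_{\{j\}}(0)\le4qI_J(t)$ for $j\in J$.

\emph{Step 2: a monotone quantity.} For $0\le t\le T$, define
\[
\mathcal L(t)=\min_{w\in(0,\infty)^m}\bigg(\int_0^\infty D_{\{j:w_j>\nu\}}(t)\,d\nu-\sum_j\log w_j\bigg).
\]
The integral is the Lov\'asz extension \cite{Lo} of $J\mapsto D_J(t)$. It is continuous in $w$, and by \eqref{e:D} it lies between $c\sum w_j\alpha_j^2$ and $C\sum w_j\beta_j^2$. Hence the minimum is attained. Since $\min_{w>0}(xw-\log w)=1+\log x$,
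\[
\mathcal L(T)-\mathcal L(0)\le2\sum_j\log(\beta_j/\alpha_j)+C(q,\gamma).
\]
As $\mathcal L$ is nondecreasing, it suffices to prove that $\mathcal L'\ge(1-\gamma)q$ almost everywhere on $E$.

Fix $t\in E\cap(0,T)$ outside a null set, so that $\mathcal L$ and all $D_J$ are differentiable at $t$ and the finitely many almost-everywhere relations used here hold. Let $w$ be a minimizer at $t$. With this $w$ held fixed, the expression being minimized touches $\mathcal L$ from above at $t$. Therefore
\begin{equation}\label{e:L}
\mathcal L'(t)\ge\int_0^\infty\mathcal E_{\{j:w_j>\nu\}}(t)\,d\nu.
\end{equation}

\emph{Step 3: a block of levels connected to zero.} Choose $y\ne0$ such that $u_y$ vanishes somewhere on the line $\re\zeta=t$. Put
\[
\nu_0=\min\{w_j:y_j\ne0\},\qquad J=\{j:w_j>\nu_0\},\qquad J^+=\{j:w_j\ge\nu_0\}.
\]
Then $y$ represents a nonzero element of $\kappa^{J^+}/\kappa^J$. The values taken on our line by the levels of this quotient form a finite union of compact intervals containing $0$. Let $[0,\tau]$ be the component of $0$. For some $\varepsilon>0$, we have $\mathcal F(\zeta,\tau)=\mathcal F(\zeta,\tau+\varepsilon)$ along the whole line. By $(S_3)$, this nonzero subspace is locally constant on the line, hence constant. By $(S_2)$, it is invariant under $\chi$. Since the $\chi_j$ are distinct, it equals $\kappa^{J'}/\kappa^J$ for some $J\subsetneq J'\subset J^+$.

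Let $k=|J'\setminus J|$. On our line, the levels $v_1,\dots,v_k$ of $\kappa^{J'}/\kappa^J$ are the lowest $k$ levels of $\kappa^{J^+}/\kappa^J$. They are periodic, and their ranges have union $[0,\tau]$. Define $X,Y,Z\ge0$ by
\[
X^2=\sum_l\int(\partial_tv_l)^2,\qquad Y^2=\sum_l\int(\partial_\theta v_l)^2,\qquad Z^2=\sum_l\int v_l^2,
\]
with integrals over $0\le\theta\le2\pi/q$. A periodic function traverses its range at least twice per period, so
\[
\frac\pi2\tau^2=2\int_0^\tau\sqrt{\tau^2-\sigma^2}\,d\sigma
\le\sum_l\int|\partial_\theta v_l|\sqrt{\tau^2-v_l^2}
\le Y\Big(\frac{2\pi k}q\tau^2-Z^2\Big)^{1/2}.
\]
Multiply by $Z$ and use $Z(x-Z^2)^{1/2}\le x/2$. This yields
\begin{equation}\label{e:wirt}
Y\ge\mu Z,\qquad\mu=\frac q{2k}\ge\frac12.
\end{equation}
If $\tau=0$, then $Z=0$ and \eqref{e:wirt} still holds.

\emph{Step 4: conclusion.} Increase $w_j$ by a small $h>0$ for all $j\in J'\setminus J$. The expression defining $\mathcal L$ changes by $h(D_{J'}-D_J)-k\log(1+h/\nu_0)$. Minimality and \eqref{e:add} give
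\begin{equation}\label{e:first}
k\le\nu_0(D_{J'}-D_J)\le\nu_0\big(XZ+\tfrac\gamma2Z^2\big).
\end{equation}
Two Lipschitz functions have equal gradients almost everywhere on the set where they agree. So \eqref{e:add} shows that the energy is increasing in the index set and that $\mathcal E_{J'}=\mathcal E_J+X^2+Y^2$. For $\nu<\nu_0$, the set $\{j:w_j>\nu\}$ contains $J'$. By \eqref{e:L}, \eqref{e:wirt} and \eqref{e:first},
\begin{align*}
\mathcal L'(t)&\ge\nu_0(X^2+\mu^2Z^2)\ge\nu_0\big(2(1-\gamma)\mu XZ+\gamma(2-\gamma)\mu^2Z^2\big)\\
&\ge2(1-\gamma)\mu\nu_0\big(XZ+\tfrac\gamma2Z^2\big)\ge2(1-\gamma)\mu k=(1-\gamma)q.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first establish the two minimum modulus statements.

\begin{proof}[Proof of Theorem~\ref{t:wiman}]
Write $h_y=\sum y_jh_j$. Suppose, to the contrary, that there is $C_0$ such that every large circle contains a point where $|h_y|\le C_0$ for some $y\in\mathcal Y$. Fix $\rho<q/(2m)$ larger than all the orders, and put $M_j(t)=\log\max_{|z|=e^t}|h_j(z)|$. These functions increase to infinity, and $\sum_j\log M_j(t)\le m\rho t$ for large $t$. Given $T>0$, there are therefore $t_n\to\infty$ such that
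\begin{equation}\label{e:window}
\frac{M_j(t_n+T+3)}{M_j(t_n-1)}\to r_j\in[1,\infty),\qquad\sum_j\log r_j\le m\rho(T+4)+1.
\end{equation}

Pass to a subsequence along which all ratios $M_j(t_n-1)/M_l(t_n-1)$ converge in $[0,\infty]$. Put $j$ and $l$ in the same class if the limit is finite and positive. The classes are ordered by size. For a class $\mathcal C$, let $N_n^{\mathcal C}=\frac12\min_{j\in\mathcal C}M_j(t_n-1)$. Assign to $y\in\mathcal Y$ the highest class $\mathcal C=\mathcal C(y)$ in this order that meets its support, and set
\[
U_{y,n}(\zeta)=\frac1{N_n^{\mathcal C}}\log^+\Big|\sum_{j\in\mathcal C}y_jh_j(e^{t_n+\zeta})\Big|.
\]
By \eqref{e:window}, we may apply Lemma~\ref{l:lines} to obtain limits $U_y$ for all $y\in\mathcal Y$. The terms of $h_y$ omitted from this sum are at most $\exp(o(N_n^{\mathcal C}))$ in modulus for $\re\zeta\le T$. Hence $U_{y,n}=o(1)$ at those points of this half-plane where $|h_y(e^{t_n+\zeta})|\le C_0$. Since $\mathcal Y$ is finite, Lemma~\ref{l:lines}(b) shows that for almost every $t\in[0,T]$, some $U_y$ vanishes at a point of the line $\re\zeta=t$.

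Let $E_{\mathcal C,\delta}$ be the relatively open set of $t\in[0,T]$ for which $U_y<1$ on some closed disc of radius $\delta$ centered on $\re\zeta=t$, for some $y\in\mathcal Y$ with $\mathcal C(y)=\mathcal C$. By upper semicontinuity, $\bigcup_{\mathcal C}E_{\mathcal C,\delta}$ increases to a set of full measure in $[0,T]$ as $\delta\downarrow0$.

Fix $\mathcal C$ and $\delta<1/3$. Apply Lemma~\ref{l:system} with $N_n=N_n^{\mathcal C}$ to
\[
f_{j,n}(\zeta)=e^{-N_n}h_j(e^{t_n+\zeta}),\qquad j\in\mathcal C.
\]
By Lemma~\ref{l:lines}(a), the resulting system satisfies the vanishing hypothesis of Lemma~\ref{l:entropy} on $E_{\mathcal C,\delta}$. Write $2\alpha_j=\lim M_j(t_n-1)/N_n\ge2$. Then $\max_{\re\zeta=-1}u_{e_j}\ge2\alpha_j-1\ge\alpha_j$, and we may take $\beta_j=2r_j\alpha_j$. Therefore
\[
(1-\gamma)\frac q2|E_{\mathcal C,\delta}|\le\sum_{j\in\mathcal C}\log(2r_j)+C(q,\gamma).
\]
Sum over the classes, let $\delta\downarrow0$, and use \eqref{e:window}. We obtain
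\[
(1-\gamma)\frac q2T\le m\rho(T+4)+C'(q,\gamma).
\]
Letting $T\to\infty$ and then $\gamma\to0$ contradicts $\rho<q/(2m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:grid}]
Here $\|\cdot\|$ is the maximum norm, and $c,C$ denote positive constants depending only on $d$. After rescaling, assume that $|c_n|\le1$ and $\|\xi\|=1$. Let $R\geq8\sqrt d+1$ be a parameter to be fixed below, and assume that $s\ge8R\log_2Q$. For $g\in G$, consider the convex function
\[
\phi_g(x)=\sup\{\log|c_n|+\langle n,x\rangle:g^n\ne1\},\qquad x\in\R^d,
\]
which may be identically $-\infty$. If $g\notin K_\xi$, then $\phi_g(t\xi)\to\infty$ as $t\to\infty$. By \eqref{e:growth}, there is $k_0\geq1$ such that
\begin{equation}\label{e:ball}
\phi_g(x)\le e^k\qquad\text{for }\|x\|\le sk/2,\ k\ge k_0,\ g\in G.
\end{equation}

\emph{Step 1: a point of slow growth.} For an integer $k\ge k_0$ and $t\ge0$, the set $G_k(t)=\{g:\phi_g(t\xi)\le e^k\}$ is the annihilator in $G$ of $\{n:\log|c_n|+t\langle n,\xi\rangle>e^k\}$. It is thus a subgroup that decreases with $t$, and it changes at most $\log_2Q$ times.

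Put $\sigma_k=4R/(sk)\le1/2$, and call $t$ \emph{$k$-bad} if $G_k(t)\ne G_k(e^{\sigma_k}t)$. The $k$-bad set has logarithmic measure at most $\sigma_k\log_2Q\le1/(2k)$. By \eqref{e:ball}, it lies in $(k,\infty)$. The points of $[1,T]$ that are bad for some $k$ therefore have logarithmic measure at most $\frac12(1+\log T)$. Hence there are arbitrarily large $t$ that are bad for no $k$. Take such a $t$ and put $x=t\xi$.

For $g\notin K_\xi$, choose $k\geq k_0$ with $e^{k-1}<\phi_g(x)\le e^k$. The convex set $\{\phi_g\le e^k\}$ contains $e^{\sigma_k}x$ and the ball in \eqref{e:ball}. It therefore contains the ball about $x$ of radius $(1-e^{-\sigma_k})sk/2\ge R$. By convexity,
\begin{equation}\label{e:slow}
\phi_g(x+y)\le(1+2\|y\|/R)\,\phi_g(x),\qquad\|y\|\le R.
\end{equation}

\emph{Step 2: most circles are good.} Fix $g\notin K_\xi$, and put $u(\zeta)=\log|F_g(e^{x+\zeta})|/\phi_g(x)$ for $\zeta\in\C^d$. A nonzero value of $|g^n-1|$ is at least $1/Q$. Cauchy's estimate and the summability of $e^{-|n|}$ give, for $x'\in\R^d$,
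\[
\phi_g(x')-\log Q\le\max_{\theta\in\R^d}\log|F_g(e^{x'+i\theta})|\le C+\max_{\|y\|\le1}\phi_g(x'+y).
\]
Thus, if $t$ is large, $u(\zeta_0)\ge1-1/R$ at some purely imaginary $\zeta_0$, while \eqref{e:slow} gives
\[
u(\zeta)\le1+(2\|\re\zeta\|+3)/R\qquad\text{for }\|\re\zeta\|\le R-1.
\]

We use the following result from \cite[Section~4.4]{Ho2}: if $\varphi<1$ is plurisubharmonic on the Euclidean unit ball of $\C^d$ and $\varphi(0)=0$, then the integral of $e^{-\varphi}$ over the ball of radius $1/2$ is at most $C$. Apply it, after rescaling, to $cR(u-u(\zeta_0))$ on the ball of radius $8\sqrt d$ about $\zeta_0$. The ball of half this radius covers $\Omega=\{\|\re\zeta\|\le1\}/2\pi i\Z^d$. Hence
\[
|\{\zeta\in\Omega:u(\zeta)<1/2\}|\le Ce^{-cR}.
\]
It follows that the Lipschitz function $v=(1/2-u^+)^+$ satisfies $\|v\|_{L^2(\Omega)}^2\le Ce^{-cR}$. Caccioppoli's inequality for $u^+$ gives $\|v\|_{W^{1,2}(\Omega)}\le C$. Apply \eqref{e:sob} on each coordinate circle $\zeta+i\R e_j$ and integrate. We find that the set of $\zeta\in\Omega$ for which some coordinate circle through $\zeta$ meets $\{u\le1/4\}$ has measure at most $Ce^{-cR/2}$.

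\emph{Step 3: a connected grid.} Take the union of these exceptional sets over all $g\notin K_\xi$ and over their $Q^d$ translates by $(2\pi i/Q)\Z^d$. Its measure is at most $CQ^{d+1}e^{-cR/2}$. This is less than $|\Omega|$ when $R$ is a sufficiently large multiple of $\log Q$, depending only on $d$. This choice of $R$ determines $C_d$.

Choose $\zeta\in\Omega$ outside the union. Let $U$ consist of all coordinate circles through the points $\mu e^{x+\zeta}$, where $\mu_1^Q=\dots=\mu_d^Q=1$. The set $U$ is connected and $G$-invariant. On it, $\log|F_g|\ge\phi_g(t\xi)/4$ for all $g\notin K_\xi$. Taking $t$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be subordinate to $p$ with constant $M$.

Assume (i), and let $\ell$ be a prime dividing $Q$. By $(C)$, there are exponents $n^1,\dots,n^r$ with $c_{n^j}\ne0$ whose images form a basis of the $\Z/\ell\Z$-vector space $\Z^d/(\Gamma+\ell\Z^d)$. They are linearly independent modulo $\ell$, hence over $\R$. Choose $\xi$ with $\langle n^j,\xi\rangle>0$ for all $j$. An element $g\in K_\xi$ with $g^\ell=1$ annihilates $\Gamma$, $\ell\Z^d$ and every $n^j$, so $g=1$. Thus $\ell$ does not divide $|K_\xi|$. By Proposition~\ref{p:grid} and Lemma~\ref{l:count}, $Q/|K_\xi|$ divides $\deg f$. So the full power of $\ell$ in $Q$ divides $\deg f$. As $\ell$ was arbitrary, $Q$ divides $\deg f$.

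Assume (ii). Write $\omega=e^{2\pi i/Q}$ and $w^b=(w^{b_1},\dots,w^{b_d})$ for $w\in\C^\star$. Then $G$ is generated by $\omega^b$. Take $n\notin\Gamma$ with $c_n\ne0$. Replacing $b$ by $-b$ if necessary, assume that $\langle b,n\rangle>0$. The coefficient of $w^{\langle b,n\rangle}$ in $p(zw^b)$ is a nonzero holomorphic function of $z$. Fix $z$ where it does not vanish.

For $1\le j\le Q-1$, let $h_j(w)$ be the sum of the terms of $p(zw^b)$ whose exponent in $w$ is positive and congruent to $j$ modulo $Q$. Discard the $h_j$ that vanish identically. By \eqref{e:growth}, the others are nonconstant entire functions of order at most $\|b\|_\infty/s<Q/(2(Q-1))$. For $g=\omega^{kb}$,
\[
F_g(zw^b)=\sum_j(\omega^{kj}-1)h_j(w)+O(1),\qquad|w|\ge1.
\]
If $g^n\ne1$, the coefficient vector on the right is nonzero. Theorem~\ref{t:wiman} gives a circle $U=\{zw^b:|w|=r\}$ on which $|F_g|>2M$ for all such $g$. Apply Lemma~\ref{l:count} with $K=\{g:g^n=1\}$. It shows that the order of $n$ in $\Z^d/\Gamma$ divides $\deg f$. By $(C)$, these elements $n$ generate a cyclic group of order $Q$, so their orders have least common multiple $Q$.
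\end{proof}

\section{Floquet Theory}\label{s:floquet}

Let $\mathcal P(z,\lambda)$ be the determinant of $\lambda-H$ on $\mathscr H(z)$.

\begin{prop}\label{p:floquet}
Assume $(D_s)$ for some $s>0$. Then $\mathcal P$ is monic of degree $Q$ in $\lambda$, with holomorphic, $G$-invariant coefficients. It is subordinate to $p$ with constant $\|V\|_\infty$. Moreover, $p(z)$ lies within distance $2Q\|V\|_\infty$ of a root of $\mathcal P(z,\cdot)$.
\end{prop}

\begin{proof}
Invariance follows from $\mathscr H(gz)=\mathscr H(z)$. Give $\mathscr H(z)$ the norm with
\[
\|\psi\|^2=\frac1Q\sum_{n\in\Z^d/\Gamma}|z^{-n}\psi_n|^2.
\]
The sequences $n\mapsto(gz)^n$, $g\in G$, form an orthonormal basis. In this basis, $A$ is the diagonal matrix $D(z)$ with entries $p(gz)$, and $V$ is a matrix $B_V$ independent of $z$, of norm $\|V\|_\infty$. So $\mathcal P=\det(\lambda-D(z)-B_V)$ is holomorphic.

By a Neumann series, for $0\le t\le1$ the eigenvalues of $D(z)+tB_V$ lie in the union of the closed discs of radius $\|V\|_\infty$ about the points $p(gz)$. By continuity in $t$, each component of this union contains an eigenvalue of $D(z)+B_V$. Each component has diameter at most $2Q\|V\|_\infty$.
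\end{proof}

\section{Proof of Theorem~\ref{t:irr} and Examples}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{t:irr}]
Let $Z$ be the zero set of $\mathcal P$ in $(\Cd/G)\times\C$, and let $Z_1$ be an irreducible component. Since $\mathcal P$ is monic, $Z_1$ is a branched cover of the connected manifold $\Cd/G$, with $r$ sheets for some $1\le r\le Q$. Away from the branch locus, form the monic polynomial of degree $r$ whose roots are the points in the fiber of $Z_1$. Its coefficients are locally bounded, so they extend holomorphically. By Proposition~\ref{p:floquet}, this polynomial is subordinate to $p$. Theorem~\ref{t:main} gives $r=Q$. The polynomial therefore equals $\mathcal P$, and $Z=Z_1$.

The Bloch variety is the preimage of $Z$ under the covering $(k,\lambda)\mapsto(Ge^{2\pi ik},\lambda)$, whose deck group is $\Gamma^*$. The regular locus of $Z$ is connected, so $\Gamma^*$ acts transitively on the connected components of its preimage. Their closures are the irreducible components of $B(H)$.
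\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
Sufficiency follows from Theorem~\ref{t:irr}(i). Suppose that $\Gamma$ and the support of $a$ generate a proper subgroup of $\Z^d$, and let $V$ be its indicator function. Then $z^nV_n$ and $z^n(1-V_n)$ are eigenfunctions with eigenvalues $p(z)+1$ and $p(z)$. The graphs of these two functions of $k$ are components of $B(H)$. They are not translates under $\Gamma^*$, because the two functions have different means over real $k$.
\end{proof}

The examples showing that the decay rate is sharp come from a functional equation in one variable.

\begin{lemma}\label{l:TQ}
Let $q\ge2$, $\omega=e^{2\pi i/q}$ and $s=2-2/q$. There are holomorphic functions $p_0$ and $\Psi$ on $\C^\star$ such that
\begin{equation}\label{e:TQ}
p_0(z)\Psi(z)=\Psi(\omega z)+\Psi(\omega^{-1}z)
\end{equation}
and $\Psi$ has no zeros off the positive axis. The Laurent coefficients of $p_0$ are real and even, they satisfy $(D_s)$, and their support generates $\Z$.
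\end{lemma}

\begin{proof}
For $q=2$, take $\Psi(z)=e^{-(z+1/z)/2}$ and $p_0(z)=2e^{z+1/z}$. Now let $q\ge3$. Put $\beta=\pi-2\pi/q$, so that $s=1+\beta/\pi\in(1,2)$. The function $\vartheta(x)=\arg(1+e^{i\beta}x)$ increases from $0$ to $\beta$ on $[0,\infty)$. Taking imaginary parts in $\int_0^\infty\log(1+cy^{-s})\,dy=\pi c^{1/s}/\sin(\pi/s)$ with $c=e^{i\beta}$ gives
\begin{equation}\label{e:int}
\int_0^\infty\vartheta(y^{-s})\,dy=\pi\frac{\sin(\beta/s)}{\sin(\pi/s)}=\pi.
\end{equation}

\emph{The zeros.} For a sequence $\mathbf x=(x_k)_{k\ge1}$ with $x_k>1$ and $\sum1/x_k<\infty$, define
\[
\Phi_{\mathbf x}(x)=\sum_{k\ge1}\big[\vartheta(x/x_k)-\vartheta(1/(xx_k))\big],\qquad x\ge1.
\]
The $k$th term is the integral of $\sin\beta/(2\cosh y+2\cos\beta)$ over the interval with center $-\log x_k$ and radius $\log x$. This kernel is positive, even and decreasing in $|y|$. Hence $\Phi_{\mathbf x}$ is continuous and strictly increasing, vanishes at $1$, and is nonincreasing in each $x_k$. We shall solve
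\begin{equation}\label{e:bethe}
\Phi_{\mathbf x}(x_n)=\pi(n+\tfrac12),\qquad n\ge1.
\end{equation}
For $\tau>-1$, comparison of the sum with the integral \eqref{e:int} gives
\[
\pi(n+\tau)-\beta(1+\tau)\le\sum_{k\ge1}\vartheta\Big(\frac{(n+\tau)^s}{(k+\tau)^s}\Big)\le\pi(n+\tau)+\beta.
\]
Put $x_k^-=L(k-\frac12)^s$ and $x_k^+=L(k+q)^s$, with $L>4$ so large that $\sum_k\vartheta(1/x_k^+)<\pi/2$. Since $\beta<\pi$ and $(\pi-\beta)q=2\pi$, we obtain
\[
\Phi_{\mathbf x^-}(x_n^-)<\pi(n+\tfrac12)<\Phi_{\mathbf x^+}(x_n^+).
\]
Consequently, $\mathbf x\mapsto\big(\Phi_{\mathbf x}^{-1}(\pi(n+\frac12))\big)_{n\ge1}$ is a well-defined, order-preserving map of $\{\mathbf x^-\le\mathbf x\le\mathbf x^+\}$ to itself. Its iterates starting at $\mathbf x^-$ increase to a limit $\mathbf x$. By dominated convergence, this limit solves \eqref{e:bethe}. In particular, the $x_n$ are strictly increasing.

\emph{The functions.} Set
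\[
\Psi(z)=\prod_{k\ge1}\Big(1-\frac z{x_k}\Big)\Big(1-\frac1{zx_k}\Big).
\]
For $x\ge1$, the number $\Psi(\omega^{-1}x)$ has argument $\Phi_{\mathbf x}(x)$, and $\Psi(\omega x)$ is its conjugate. By \eqref{e:bethe} and the symmetry $z\mapsto1/z$, the right side of \eqref{e:TQ} vanishes at all the simple zeros $x_n^{\pm1}$ of $\Psi$. Thus \eqref{e:TQ} defines a holomorphic function $p_0$ on $\C^\star$. It is real on the real axis and satisfies $p_0(1/z)=p_0(z)$, so its coefficients are real and even.

Since $x_k\ge x_k^-$, both $\Psi$ and the right side of \eqref{e:TQ} are entire functions of $z+1/z$ of at most order $1/s$ and finite type. The same holds for their entire quotient $p_0$, by Nevanlinna's first main theorem. Cauchy's estimate on $|z|=n^s$ then bounds the $n$th coefficient by $e^{Cn}n^{-sn}$ for $n\ge1$. This gives $(D_s)$.

Finally, $p_0$ is nonconstant: $p_0(1)>0$, while $p_0$ vanishes at the point of $(1,x_1)$ where $\Phi_{\mathbf x}=\pi/2$. On each circle $|z|=r$, the function $|\Psi|$ is largest at $-r$, so $|p_0(-r)|\le2$. Suppose that the support of the coefficients lay in $k\Z$ with $k\ge2$. The part of $p_0$ with positive exponents would then be a nonconstant entire function of $z^k$, of order less than $1/2$ and bounded on a ray. This contradicts Wiman's theorem.
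\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $b_1=1$. For $2\le j\le d$, put $\gamma_j=e_j-b_je_1$, so that $\langle b,\gamma_j\rangle=0$. With $p_0$, $\Psi$ and $\omega$ as in Lemma~\ref{l:TQ}, define $A$ by the symbol
\[
p(z)=p_0(z_1)+r(z),\qquad r(z)=\sum_{j=2}^d(z^{\gamma_j}+z^{-\gamma_j}).
\]
Its coefficients are real and even, they satisfy $(D_s)$ with $s=2-2/q$, and their support generates $\Z^d$. For $z\in\Cd$, the sequence
\[
\psi_n=z^n\sum_{j=0}^{q-1}\Psi(\omega^jz_1)\,\omega^{j\langle b,n\rangle}
\]
is a nonzero element of $\mathscr H(z)$. Since $V_n=-\omega^{\langle b,n\rangle}-\omega^{-\langle b,n\rangle}$, equation \eqref{e:TQ} gives $H\psi=r(z)\psi$. So the graph $\lambda=r(e^{2\pi ik})$ is a component of $B(H)$. When $d=1$, it is the flat band $\lambda=0$.

If $B(H)$ were irreducible modulo periodicity, every root of $\mathcal P(z,\cdot)$ would have the form $r(gz)$ with $g\in G$. These numbers are constant along the curve $z=w^b$, $w\in\C^\star$. However, $p(w^b)=p_0(w)+2(d-1)$ is unbounded, which contradicts the last assertion of Proposition~\ref{p:floquet}.
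\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1d}]
Apply Theorems~\ref{t:irr}(ii) and~\ref{t:sharp} with $b=1$, and note that $(D_s)$ implies $(D_{s'})$ for $s'\le s$.
\end{proof}

\end{document}
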